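\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{Metrical task systems on trees \\ via perturbed work functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bubeck, Cohen, Lee, and Lee that metrical task systems on $n$-point hierarchically separated trees (HSTs) admit an $O(\log n)$-competitive randomized algorithm. Our algorithm draws one random number per vertex, once and for all. At each step it walks from the root to a leaf, always entering the child for which a smoothed work function plus this noise is smallest. The analysis is in discrete time, and consists of three inductions on the tree and one estimate for a truncated exponential distribution. It also shows that the service cost is $1$-competitive, and yields the known ratios $O(\mathrm{depth}\times\log n)$ for trees and $O((\log n)^2)$ for general metric spaces.
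\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a metric space $(X,d)$ on $n>1$ points and an initial state $\rho_0\in X$. In the metrical task systems (MTS) problem of Borodin, Linial, and Saks \cite{BLS92}, cost functions $c_1,c_2,\ldots:X\to\R_+$ are revealed one at a time. After seeing $c_t$, an online algorithm selects a state $\rho_t\in X$. The sequence $\bm c=\langle c_t\rangle$ does not depend on the algorithm's random choices, and the expected \emph{service cost} and \emph{movement cost} are
\[
S(\bm c):=\E\sum_{t\ge1}c_t(\rho_t)\qquad\text{and}\qquad M(\bm c):=\E\sum_{t\ge1}d(\rho_{t-1},\rho_t)\,.
\]
Write $\cost^*(\bm c)$ for the infimum of $\sum_{t\ge 1}[c_t(y_t)+d(y_{t-1},y_t)]$ over all sequences of states with $y_0=\rho_0$. The algorithm is \emph{$\alpha$-competitive} if $S(\bm c)+M(\bm c)\le\alpha\cdot\cost^*(\bm c)+\beta$ for some $\beta$ independent of $\bm c$.

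\paragraph{Tree metrics.}
We call $(X,d)$ a \emph{tree metric} if $X$ is a set of vertices in a rooted tree with nonnegative edge lengths and $d$ is the path distance. Its \emph{combinatorial depth} is the largest number of edges on a root-leaf path. It is an \emph{HST metric} if, for some $\tau>1$, the subtree hanging below each edge $e$ has diameter at most $1/\tau$ times the length of $e$. An \emph{ultrametric} satisfies $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all $x,y,z$. Every HST metric is within a factor $4$ of an ultrametric (see Section~\ref{sec:final}).

\paragraph{Contributions and related work.}
Following the polylogarithmic bound of Bartal, Blum, Burch, and Tomkins \cite{BBBT97}, Fiat and Mendel \cite{FM03} reached a ratio of $O(\log n\log\log n)$ on HSTs. Bubeck, Cohen, Lee, and Lee \cite{BCLL21} then found the right order.

\begin{theorem}\label{thm:HST}
On every $n$-point HST metric, MTS has an $O(\log n)$-competitive randomized algorithm.
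\end{theorem}

Their proof runs mirror descent in continuous time on weighted stars and glues the resulting algorithms together. Coester and Lee \cite{CL22} replaced the gluing by a single regularizer, and obtained a stronger statement.

\begin{theorem}\label{thm:refined}
On every $n$-point HST metric or ultrametric, there is a randomized online algorithm such that, for all $\bm c$,
\[
S(\bm c)\le\cost^*(\bm c)\qquad\text{and}\qquad M(\bm c)\le O(\log n)\,\cost^*(\bm c)+O(\diam(X))\,.
\]
The implicit constants are universal.
\end{theorem}

The proof in \cite{CL22} is the simplest one we know of. It uses Bregman projections and their Lagrange multipliers, a Lipschitz estimate for a global divergence, further potentials for the movement, a subdivision of each cost function into small pieces, and a reduction to trees of logarithmic depth.

Our contribution is a self-contained proof of Theorem~\ref{thm:refined}, and hence of Theorem~\ref{thm:HST}, that needs none of these tools. It also needs no fractional states, since the random state is given by an explicit formula. The remaining bounds stated in the introduction of \cite{BCLL21} follow in a few lines.

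\begin{corollary}\label{cor:main}
There are randomized online algorithms with $S(\bm c)\le\cost^*(\bm c)$ and
\begin{enumerate}
\item[(a)] $M(\bm c)\le O(D\log n)\,(\cost^*(\bm c)+\diam(X))$ on every $n$-point tree metric of combinatorial depth $D$;
\item[(b)] $M(\bm c)\le O((\log n)^2)\,\cost^*(\bm c)+O(\diam(X))$ on every $n$-point metric space.
\end{enumerate}
\end{corollary}

Part (b), also due in this form to \cite{CL22}, is the only place where we invoke an outside result, namely the embedding theorem of \cite{FRT04}. Bubeck, Coester, and Rabani \cite{BCR23} showed that the competitive ratio is $\Omega(\log n)$ on every space and $\Omega((\log n)^2)$ on some, so Theorem~\ref{thm:HST} and part (b) are tight. A different recent approach combines minimax duality with posterior distributions of the offline optimum. It has been applied to MTS on stars \cite{KMPS26} and, with a much longer argument, to the $k$-server problem \cite{OAI26}.

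\paragraph{Gluing perturbed leaders.}
We assign to every subtree $u$ a nondecreasing quantity $F_u(t)$. At a leaf it is the work function. At an internal vertex it is the expectation of $\min_v(F_v(t)+Z_v)$ over the children $v$, where $Z_v$ is bounded noise, and the algorithm enters the minimizing child. The quantity $F_u$ stays close to the work function. Its increments pay for the service cost in $u$ with constant exactly one and, when multiplied by $O(\log|u|)$, for the movement in $u$. A parent compares its children by the same quantities that pay their costs, so no constant factor is lost from one level to the next.

The ingredients have precedents. The closest in structure is \cite{FM03}, where each subtree reports to its parent an averaged work function corrected by a potential. The rule of avoiding supported states (Lemma~\ref{lem:unsupported}) is used there and goes back to \cite{BBBT97}. The rates $\log(|u|/|v|)$ come from \cite{BCLL21,CL22}, and our absorption of a child's additive error into the cost of entering that child parallels \cite[\S4.2]{BCLL21}. Following the perturbed leader is due to Hannan \cite{Han57} and Kalai and Vempala \cite{KV05}, and the expected perturbed minimum is a familiar potential in online learning \cite{ALST14}. Learning algorithms were applied to MTS in \cite{BB00}, work functions were regularized in \cite{ABBS10}, and truncated exponentials appear in Bartal's partitions \cite{Bar96}. To our knowledge, the recursion \eqref{eq:alg} and its analysis are new.

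\section{MTS and perturbed leaders}\label{sec:alg}

Fix a cost sequence $\bm c$. Until Section~\ref{sec:final}, we assume that $d$ is an ultrametric whose nonzero values are integer powers of $27$.

\subsection{The work function}

Define $W_0(x):=d(\rho_0,x)$ and, for $t\ge1$,
\begin{equation}\label{eq:W}
W_t(x):=\min_{y\in X}\,\bigl\{W_{t-1}(y)+c_t(y)+d(y,x)\bigr\}\,.
\end{equation}
Say that $x$ is \emph{unsupported} at time $t$ if $W_t(x)<W_t(y)+d(x,y)$ for all $y\ne x$. The next facts are standard.

\begin{lemma}\label{lem:W}
Each $W_t$ is $1$-Lipschitz and satisfies $\min_xW_t(x)\le\cost^*(\bm c)$. For $t\ge1$ and $x\in X$,
\[
0\le W_t(x)-W_{t-1}(x)\le c_t(x)\,,
\]
with equality on the right if $x$ is unsupported at time $t$.
\end{lemma}

\begin{proof}
A minimum of $1$-Lipschitz functions is $1$-Lipschitz. Hence every term in \eqref{eq:W} is at least $W_{t-1}(x)$, while the term $y=x$ equals $W_{t-1}(x)+c_t(x)$. This gives both inequalities in the display. Along any offline path we therefore have $W_t(y_t)\le W_{t-1}(y_{t-1})+d(y_{t-1},y_t)+c_t(y_t)$, so $\min W_t\le\cost^*(\bm c)$. Finally, if $y$ attains the minimum in \eqref{eq:W}, then $W_t(x)\ge W_t(y)+d(y,x)$. For unsupported $x$ this forces $y=x$.
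\end{proof}

\subsection{The algorithm}

We arrange subsets of $X$, called \emph{clusters}, in a tree with root $X$. Write $\Delta_u$ for the diameter of a cluster $u$. If $|u|>1$, then $d(x,y)<\Delta_u$ is an equivalence relation on $u$ with at least two classes, and these classes are the \emph{children} of $u$. We write $v\prec u$ if $v$ is a child of $u$. Points in different children are at distance exactly $\Delta_u$, and $\Delta_v\le\Delta_u/27$ for $v\prec u$. The leaves are the singletons.

\paragraph{The noise.}
For $v\prec u$, put $\theta_v:=|v|/|u|\in(0,1)$ and $\eta_v:=2\ln(1/\theta_v)$. Before the first request, draw independent variables $\xi_v\in[0,1]$ with distribution functions
\[
H_v(z):=\frac{e^{\eta_vz}-1}{e^{\eta_v}-1}\,,\qquad\text{and set}\qquad Z_v:=\frac{\Delta_u}{3}\,(\xi_v-\E\xi_v)\,.
\]
On $[0,1]$ we have $H_v'=\eta_vH_v+\eta_v/(e^{\eta_v}-1)$. The last term is at most $e^{-\eta_v/2}=\theta_v$, because $\eta_v\le2\sinh(\eta_v/2)$. Writing $f_v$ for the density of $Z_v$, we obtain the three properties that we will use:
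\begin{equation}\label{eq:noise}
\E Z_v=0\,,\qquad |Z_v|\le\frac{\Delta_u}{3}\,,\qquad \frac{\Delta_u}{3}\,f_v(z)\le\eta_v\,\Pr(Z_v\le z)+\theta_v\quad(z\in\R)\,.
\end{equation}

\paragraph{The recursion.}
For every cluster $u$ and every $t\ge0$ we define a number $F_u(t)$ and a random point $x_u(t)\in u$. If $u=\{x\}$, let $F_u(t):=W_t(x)$ and $x_u(t):=x$. Otherwise let
\begin{equation}\label{eq:alg}
G_u(t):=\min_{v\prec u}\,\bigl(F_v(t)+Z_v\bigr)\,,\qquad F_u(t):=\E\,G_u(t)\,.
\end{equation}
Call $F_v(t)+Z_v$ the \emph{score} of $v$. The \emph{leader} $\pi_u(t)$ is the child of smallest score, with ties broken in a fixed order, and $x_u(t):=x_{\pi_u(t)}(t)$. The algorithm plays
\[
\rho_t:=x_X(t)\,.
\]

The numbers $F_u(t)$ are not random. They are functions of $c_1,\ldots,c_t$, so the algorithm is online. Since $W_t$ is nondecreasing in $t$, so are all $F_u(t)$ and $G_u(t)$. The process $x_v(\cdot)$ depends only on the noise of clusters strictly inside $v$, which gives the following independence property:
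\begin{equation}\label{eq:indep}
\text{Conditioning on $(Z_v)_{v\prec u}$ fixes $\pi_u(\cdot)$ and $G_u(\cdot)$, and preserves the law of each $x_v(\cdot)$, $v\prec u$.}
\end{equation}

\subsection{Service cost of the algorithm}

We first check that $F_u$ tracks the work function.

\begin{lemma}\label{lem:track}
For every cluster $u$, every $x\in u$, and every $t\ge 0$,
\[
F_u(t)\le W_t(x)\le F_u(t)+2\Delta_u\,.
\]
Moreover, $F_u(t)\le F_v(t)\le F_u(t)+2\Delta_u$ for every $v\prec u$.
\end{lemma}

\begin{proof}
We induct from the leaves, where the claim is trivial, and omit $t$. Each child $v$ satisfies $F_u\le\E[F_v+Z_v]=F_v$. Taking the child that contains $x$ gives $F_u\le W(x)$. Next, let $v=\pi_u$ and pick $y\in v$. By induction and the Lipschitz property,
\[
G_u=F_v+Z_v\ge W(y)-2\Delta_v-\tfrac13\Delta_u\ge W(x)-\left(1+\tfrac2{27}+\tfrac13\right)\Delta_u\ge W(x)-2\Delta_u\,.
\]
Taking expectations gives $W(x)\le F_u+2\Delta_u$. Lastly, for any child $v$ and any $y\in v$, we have $F_v\le W(y)\le F_u+2\Delta_u$.
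\end{proof}

\begin{lemma}\label{lem:unsupported}
The point $x_X(t)$ is always unsupported at time $t$. Furthermore, $x_X(0)=\rho_0$ and
\begin{equation}\label{eq:total}
F_X(T)-F_X(0)\le\cost^*(\bm c)\qquad\text{for all }T\ge0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=x_X(t)$ and $y\ne x$. Let $u$ be the smallest cluster containing both, with children $v\ni x$ and $v'\ni y$. Since $v$ is the leader of $u$, we have $F_v(t)\le F_{v'}(t)+\frac23\Delta_u$. Lemma~\ref{lem:track} now gives
\[
W_t(x)\le F_v(t)+2\Delta_v\le W_t(y)+\left(\tfrac23+\tfrac2{27}\right)\Delta_u<W_t(y)+d(x,y)\,.
\]

At time $0$ only $\rho_0$ is unsupported, so $x_X(0)=\rho_0$ whatever the noise. Thus if $\rho_0\in v\prec u$, then $v$ is always the leader of $u$ at time $0$, and $F_u(0)=\E[F_v(0)+Z_v]=F_v(0)$. It follows that $F_X(0)=W_0(\rho_0)=0$. Also $F_X(T)\le\min W_T\le\cost^*(\bm c)$ by Lemmas~\ref{lem:track} and~\ref{lem:W}.
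\end{proof}

\begin{lemma}\label{lem:service}
The algorithm satisfies $S(\bm c)\le\cost^*(\bm c)$.
\end{lemma}

\begin{proof}
Fix $t\ge1$. We claim that every cluster $u$ satisfies
\[
\E\bigl[(W_t-W_{t-1})(x_u(t))\bigr]\le F_u(t)-F_u(t-1)\,.
\]
For leaves this is an equality. Otherwise, condition on the noise of the children of $u$, and let $v=\pi_u(t)$. By \eqref{eq:indep} and induction, the conditional expectation on the left is at most
\[
F_v(t)-F_v(t-1)=G_u(t)-\bigl(F_v(t-1)+Z_v\bigr)\le G_u(t)-G_u(t-1)\,.
\]
Averaging proves the claim. Since $\rho_t$ is unsupported, Lemma~\ref{lem:W} turns the case $u=X$ into $\E\,c_t(\rho_t)\le F_X(t)-F_X(t-1)$. Sum over $t$ and apply \eqref{eq:total}.
\end{proof}

\section{Movement and subspace gluing}\label{sec:move}

\subsection{Changes of leader on a star}

Fix a cluster $u$ with $|u|>1$, and abbreviate $\pi=\pi_u$ and $G=G_u$. We divide the growth of $F_u$ at time $t$ among the children according to who was leading:
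\begin{equation}\label{eq:g}
g_v(t):=\E\bigl[(G(t)-G(t-1))\,\1\{\pi(t-1)=v\}\bigr]\ge0\,,\qquad \sum_{v\prec u}g_v(t)=F_u(t)-F_u(t-1)\,.
\end{equation}

\begin{lemma}\label{lem:switch}
For every $v\prec u$ and $t\ge1$,
\[
\frac{\Delta_u}{3}\,\Pr\bigl(\pi(t-1)=v,\ \pi(t)\ne v\bigr)\le\eta_v\,g_v(t)+\theta_v\bigl(F_v(t)-F_v(t-1)\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $a:=F_v(t)-F_v(t-1)\ge0$, and consider the margin
\[
Y:=\min_{v'\prec u,\ v'\ne v}\bigl(F_{v'}(t-1)+Z_{v'}\bigr)-\bigl(F_v(t-1)+Z_v\bigr)\,.
\]
Up to a null event, $\pi(t-1)=v$ if and only if $Y>0$. At time $t$ the score of $v$ rises by $a$, and no other score falls. So on the event $Y>0$ we have $G(t)-G(t-1)\ge\min\{a,Y\}$, and $v$ can lose the lead only if $Y\le a$.

Given the noise of the other children, $Y$ is a constant minus $Z_v$. Applying the density bound in \eqref{eq:noise} conditionally and then averaging, we get
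\[
\frac{\Delta_u}{3}\,\Pr(0<Y\le a)\le\int_0^a\bigl(\eta_v\Pr(Y\ge y)+\theta_v\bigr)\,dy=\eta_v\,\E\bigl[\min\{a,Y\}\,\1\{Y>0\}\bigr]+\theta_va\,.
\]
The last expectation is at most $g_v(t)$.
\end{proof}

\subsection{Gluing}

We bound the movement on every time interval, since a parent follows each child only part of the time.

\begin{lemma}\label{lem:move}
For every cluster $u$ and all $0\le s\le t$,
\[
\E\sum_{k=s+1}^td\bigl(x_u(k-1),x_u(k)\bigr)\le36\ln|u|\cdot\bigl(F_u(t)-F_u(s)\bigr)+27\Delta_u\,.
\]
\end{lemma}

\begin{proof}
We induct from the leaves, where both sides vanish. Suppose $|u|>1$, and denote the left side by $M_u$. Put $B_v:=\sum_{k=s+1}^tg_v(k)$, so that $B:=\sum_{v\prec u}B_v=F_u(t)-F_u(s)$ by \eqref{eq:g}. Let $N$ be the number of \emph{switches}, meaning times $k\in\{s+1,\ldots,t\}$ with $\pi(k)\ne\pi(k-1)$.

Condition on the noise of the children of $u$. This cuts $\{s,\ldots,t\}$ into $N+1$ maximal runs with a constant leader. On a run $\{i,\ldots,j\}$ with leader $v$, we have $x_u=x_v$ and $F_v(j)-F_v(i)=G(j)-G(i)$. By \eqref{eq:indep} and induction, the expected movement within this run is at most $36\ln|v|\cdot(G(j)-G(i))+\Delta_u$, where we used $27\Delta_v\le\Delta_u$. Each switch costs a further $\Delta_u$. Since $G$ is nondecreasing, summing over the runs and averaging gives
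\begin{equation}\label{eq:runs}
M_u\le36\sum_{v\prec u}\ln|v|\cdot B_v+(2\,\E N+1)\,\Delta_u\,.
\end{equation}

It remains to count the switches. Let $h$ be a child of largest cardinality, and let $N'$ count the switches that leave a child other than $h$. Two consecutive switches cannot both leave $h$, so $N\le2N'+1$. By Lemma~\ref{lem:track}, every child has $F_v(t)-F_v(s)\le B+2\Delta_u$. Summing Lemma~\ref{lem:switch} over time and over $v\ne h$ therefore yields
\[
\frac{\Delta_u}{3}\,\E N'\le\sum_{v\ne h}\eta_vB_v+(1-\theta_h)(B+2\Delta_u)\le3\sum_{v\prec u}\ln(1/\theta_v)\,B_v+2\Delta_u\,.
\]
The second inequality uses $\eta_v=2\ln(1/\theta_v)$ and the fact that $1-\theta_h\le1-\theta_v\le\ln(1/\theta_v)$ for every child $v$, including $h$. Inserting this and $2N+1\le4N'+3$ into \eqref{eq:runs}, we conclude that
\[
M_u\le36\sum_{v\prec u}\bigl(\ln|v|+\ln(1/\theta_v)\bigr)B_v+(24+3)\,\Delta_u=36\ln|u|\cdot B+27\Delta_u\,.\qedhere
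\]
\end{proof}

Take $u=X$ and $s=0$, apply \eqref{eq:total}, and let $t\to\infty$. Together with Lemma~\ref{lem:service}, this shows that the algorithm satisfies
\begin{equation}\label{eq:main}
S(\bm c)\le\cost^*(\bm c)\qquad\text{and}\qquad M(\bm c)\le36\ln n\cdot\cost^*(\bm c)+27\,\diam(X)\,.
\end{equation}

\subsection{HSTs, trees, and general metrics}\label{sec:final}

We now drop the standing assumption on $d$.

\begin{proof}[Proof of Theorems~\ref{thm:HST} and~\ref{thm:refined}, and of Corollary~\ref{cor:main}(a)]
Suppose that $d_0\le d\le Ld_0$ for some ultrametric $d_0$. Round each nonzero value of $d_0$ down to an integer power of $27$. The result is an ultrametric $d'$ with $d'\le d\le27Ld'$, and we run the algorithm on $(X,d')$. Passing from $d$ to $d'$ increases neither the offline optimum nor the diameter. Hence, with all quantities measured in $d$, \eqref{eq:main} gives
\[
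S(\bm c)\le\cost^*(\bm c)\qquad\text{and}\qquad M(\bm c)\le27L\,\bigl(36\ln n\cdot\cost^*(\bm c)+27\,\diam(X)\bigr)\,.
\]

If $d$ is an ultrametric, take $L=1$. If $d$ is a tree metric, let $d_0(x,y)$ be the length of the longest edge on the path from $x$ to $y$. This is an ultrametric, because the $x$--$z$ path lies in the union of the $x$--$y$ and $y$--$z$ paths, and clearly $d_0\le d$. Every path consists of at most two pieces descending from a common ancestor. In a tree of depth $D$ each piece has at most $D$ edges, so we may take $L=2D$. In an HST each piece is at most twice as long as its top edge, so we may take $L=4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(b)]
By \cite{FRT04}, every $n$-point metric space $(X,d)$ carries a random ultrametric $d_1\ge d$ with $\E\,d_1(x,y)\le K\,d(x,y)$ for all $x,y$, where $K=O(\log n)$. Truncating $d_1$ at $\diam(X)$ preserves these properties. Sample $d_1$ and run the algorithm of Theorem~\ref{thm:refined} on $(X,d_1/K)$. The expected cost of any fixed offline path under $d_1/K$ is at most its cost under $d$, so the expected offline optimum is at most $\cost^*(\bm c)$. This bounds the service cost. Movement in $d$ is at most $K$ times movement in $d_1/K$, so $M(\bm c)\le O(K\log n)\,\cost^*(\bm c)+O(\diam(X))$.
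\end{proof}

\end{document}
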